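# Statistical inference for the slope in functional linear regression: from two points per curve to dense designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional linear model $Y=SX+\varepsilon$ when each of the $N$ regressors is recorded only at $m$ random time points and with noise. The targets are the squared Hilbert–Schmidt distance between $S$ and a hypothesized operator $S_0$, and the corresponding prediction error. For fully observed curves and sufficiently smooth slopes, both are known to admit pivotal $\sqrt N$-inference. We show that two measurements per curve are enough. More generally, we determine the minimax rates for both targets, with unknown covariance operator, for every $m\ge2$ and every degree of smoothness. Upper and lower bounds agree up to constants, except for very rough slopes, where they agree up to a power of $\log N$. They give the exact order of the number of measurements that $\sqrt N$-estimation requires. In the interior of the $\sqrt N$-region we obtain Student-type tests and confidence intervals for functional time series, without eigengaps or long-run variance estimation.

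The upper bounds rest on inner products of independent stochastic approximation runs. For rough slopes, an information-percolation argument shows that the unknown covariance costs a power of $N$.

## 1 Introduction

Functional data analysis treats each observation as a curve, although a curve is never recorded in full. Dense measurements allow the curves to be reconstructed one at a time. In longitudinal studies, however, a subject contributes only a few noisy values, and information has to be pooled across subjects (Yao, Müller and Wang, 2005). How many measurements are needed before discretization stops mattering is a central question of the field. For mean and covariance functions it was studied by Cai and Yuan (2011) and Zhang and Wang (2016).

We address this question for inference in the functional linear model
$$Y_i=SX_i+\varepsilon_i,\qquad i=1,\dots,N.\tag{1.1}$$
Recovering $S$ requires the inversion of the compact covariance operator $\Gamma$ of the regressors. Even for complete curves the rates are therefore slower than parametric (Hall and Horowitz, 2007), and the usual estimators have no non-degenerate weak limit (Cardot, Mas and Sarda, 2007). Kutta, Dierickx and Dette (2021) showed that the deviation measures
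$$d=\|S-S_0\|_2^2,\qquad d^{\rm pred}=\mathbb E\|SX-S_0X\|^2\tag{1.2}$$
escape this difficulty, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. They assume slopes of the form $R\Gamma^\beta$ and well separated eigenvalues of order $k^{-\gamma}$. By a technique they call the smoothness shift, they obtain self-normalized $\sqrt N$-inference for $d$ if $\beta>1+1/\gamma$, and for $d^{\rm pred}$ if $\beta>1/2+1/\gamma$. Dette and Tang (2022) give a related procedure based on reproducing kernels. Both papers require complete curves.

For discretely observed regressors, the literature concentrates on estimating the slope and on prediction; see Zhou, Yao and Zhang (2023), Yan and Yao (2026) and Sphabmixay (2026). Quadratic functionals have a separate minimax theory, which goes back to Bickel and Ritov (1988). It has been extended to inverse sequence models (Butucea and Meziani, 2011; Kroll, 2019) and to instrumental regression (Breunig and Chen, 2022). To our knowledge, neither the attainable accuracy for (1.2) nor any $\sqrt N$-procedure was known for sparse designs.

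In this paper we show that with $m$ noisy measurements per curve the minimax rate for $d$ is
$$N^{-1/2}+N^{-\frac{4\gamma\beta}{4\gamma\beta+2\gamma+1}}+(Nm)^{-\frac{4\gamma\beta}{4\gamma\beta+4\gamma+1}}+(Nm^2)^{-\frac{2\gamma\beta}{2\gamma+1}},\tag{1.3}$$
and that the rate for $d^{\rm pred}$ is
$$N^{-1/2}+(Nm^2)^{-\frac{\gamma(2\beta+1)}{2\gamma+1}}.\tag{1.4}$$
The first two terms of (1.3) form the elbow familiar from inverse sequence models. The third is the cost of sampling the curves, and the fourth is the cost of learning $\Gamma$ from these samples. Only the terms in $Nm^2$ are determined up to a logarithmic factor rather than a constant, and this does not affect the boundary of the $\sqrt N$-region.

In particular, $m=2$ suffices for the rate $N^{-1/2}$ if and only if $\beta\ge1+1/(4\gamma)$ for $d$, and if and only if $\beta\ge1/(4\gamma)$ for $d^{\rm pred}$. Both conditions on $\beta$ are weaker than those used by Kutta et al. (2021) for complete curves. Their eigengap condition is replaced by a regularity condition on the covariance.

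Several ingredients are borrowed. Using one half of the measurements as an instrument for the other is a classical device for errors-in-variables models. The recursion is tail-averaged stochastic approximation (Polyak and Juditsky, 1992; Dieuleveut and Bach, 2016; Jain et al., 2018). Products of independent unbiased estimates were used to handle an unknown design by Robins et al. (2008) and Kong and Valiant (2018). The Student statistic over groups of observations follows Ibragimov and Müller (2010). The lower bounds use the $\chi^2$-method (Ingster and Suslina, 2003) and the percolation method of Polyanskiy and Wu (2020) and Abbe and Boix-Adserà (2020).

Section 2 introduces the observations and the estimator. Section 3 treats the Hilbert–Schmidt distance and Section 4 the prediction error. Section 5 discusses two samples and the limits of the results. All proofs are in the Appendix.

## 2 Estimation of the slope from discrete data

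### 2.1 Operators and observations

The regressors lie in $H_1=L^2[0,1]$. The responses lie in a separable Hilbert space $H_2$ and may be scalars, vectors or functions. We write $\|\cdot\|$ for norms of vectors and for the operator norm, and $(g\otimes f)h=\langle f,h\rangle g$. Put $\Gamma=\mathbb E X_1\otimes X_1$ and $D=S-S_0$, so that $d=\|D\|_2^2$ and $d^{\rm pred}=\|D\Gamma^{1/2}\|_2^2$.

We observe $Y_i$ and the pairs $(t_{ij},W_{ij})$, where
$$W_{ij}=X_i(t_{ij})+e_{ij},\qquad j=1,\dots,m.$$
The number $m\ge2$ may depend on $N$. The case $m=1$ has to be excluded, because constant curves then give the Gaussian errors-in-variables model, which is not identified.

A Hilbert–Schmidt operator $A$ on $H_1$ has a kernel $a$, with $Af=\int a(t)f(t)\,dt$. With $m'=\lfloor m/2\rfloor$ we define
$$AX_i'=\frac1{m'}\sum_{j=1}^{m'}W_{ij}\,a(t_{ij}),\qquad AX_i''=\frac1{m'}\sum_{j=m'+1}^{2m'}W_{ij}\,a(t_{ij}).$$
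For uniform time points, these are conditionally independent and unbiased estimates of $AX_i$ given the curve.

### 2.2 A recursive estimator

Let $\lambda\in(0,1)$ be a regularization parameter and $\gamma$ the index in Assumption 3.1 below. Let $P$ be the orthogonal projection onto the polynomials of degree less than $K=\lceil\lambda^{-1/\gamma}\rceil$.

Fix an integer $B\ge2$. Take $\ell=1$ for independent data and $\ell=\lceil N^{1/3}\log N\rceil$ otherwise, and put $n=\lfloor N/(8B\ell)\rfloor$. Cut the first $8Bn\ell$ observations into consecutive segments of length $\ell$ and discard every second segment. Divide the remaining batches into $2B$ *runs* of $2n$ batches each.

On a run with batches $I_1,\dots,I_{2n}$, set $\eta=1/(n\lambda)$, $D_0=0$ and
$$D_s=D_{s-1}+\frac\eta\ell\sum_{i\in I_s}\big(Y_i-(S_0+D_{s-1})X_i'\big)\otimes PX_i''.\tag{2.1}$$
The run returns
$$\bar D=\frac1n\sum_{s=n+1}^{2n}D_s,\qquad \bar\Psi=\frac1{2n\ell}\sum_{s=1}^{2n}\sum_{i\in I_s}(Y_i-S_0X_i')\otimes PX_i''.$$
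Indexing the runs by superscripts, we define for $b=1,\dots,B$
$$T_b=\langle\bar D^{(2b-1)},\bar D^{(2b)}\rangle,\qquad T_b^{\rm pred}=\langle\bar D^{(2b-1)},\bar\Psi^{(2b)}\rangle.$$
Their averages over $b$ are the estimators $\hat d$ and $\hat d^{\rm pred}$.

Each step of (2.1) is linear and uses fresh data. For independent batches, the mean of $\bar D$ is therefore exactly a spectral filter of the population covariance, and no bias arises from inverting a noisy operator. Taking the inner product of two runs removes the bias that squaring would cause. Two quantities govern the remaining errors:
$$v=\frac{\lambda+1/m}{N\lambda^2},\qquad \kappa=\frac1{N\lambda}+\frac K{Nm^2\lambda^2}.$$
The first bounds the variance per coordinate, and the second controls the stability of the recursion.

## 3 Statistical inference for the distance between $S$ and $S_0$

### 3.1 Assumptions

Fix $\beta\ge0$, $\gamma>1$ and $C_0>0$, and let $H^a$ denote the Sobolev space of order $a$ on $[0,1]$.

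**Assumption 3.1.**

1. *Smoothness:* $S-S_0=R\Gamma^\beta$, where $\|R\|_2\le C_0$ and $\|S_0\|_2\le C_0$.
2. *Regularity of the covariance:* $\|\Gamma^{\beta+1/2}f\|_{H^{\gamma(\beta+1/2)}}\le C_0\|f\|$ for all $f\in H_1$.
3. *Moments:* $\mathbb E\|\varepsilon_1\|^4\le C_0$, $\sup_t\mathbb EX_1(t)^4\le C_0$, and $\mathbb E\langle X_1,f\rangle^4\le C_0\langle\Gamma f,f\rangle^2$ for all $f\in H_1$.
4. *Dependence:* $\{(X_i,\varepsilon_i)\}$ is centered, strictly stationary and $\phi$-mixing with $\sum_{h\ge1}\sqrt{\phi(h)}\le C_0$.
5. *Weak exogeneity:* $\mathbb E\,\varepsilon_1\otimes X_1=0$.
6. *Sampling:* the $t_{ij}$ are i.i.d. uniform on $[0,1]$, and the $e_{ij}$ are i.i.d. and centered with variance at most $C_0$. These two families and $\{(X_i,\varepsilon_i)\}$ are mutually independent.

**Remark 3.2.** Conditions (1), (4) and (5) correspond to assumptions of Kutta et al. (2021), but only the difference $S-S_0$ has to be smooth. Condition (3) needs no moments beyond the fourth. Unlike theirs, it concerns all directions $f$, as in Cai and Yuan (2012).

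Condition (2) ties the spectrum of $\Gamma$ to the regularity of the curves, and it implies that the $k$-th eigenvalue is $O(k^{-\gamma})$. It holds for every $\beta$, with a suitable $C_0$, if $X$ is a Brownian motion ($\gamma=2$), or a periodic stationary process with eigenvalues $O(k^{-\gamma})$ at frequency $k$. Eigenvalues may coincide or vanish.

### 3.2 Main results

Let $\mathcal P$ be the class of laws satisfying Assumption 3.1, and $\mathcal P_{\rm iid}$ the subclass with independent observations. The minimax risk $\mathcal R_{N,m}$ is the infimum of all $r$ for which some estimator $\tilde d$ satisfies $\mathbb P(|\tilde d-d|>r)\le1/4$ throughout $\mathcal P_{\rm iid}$. Define
$$\lambda_1=N^{-\frac{2\gamma}{4\gamma\beta+2\gamma+1}},\qquad\lambda_2=(Nm)^{-\frac{2\gamma}{4\gamma\beta+4\gamma+1}},\qquad\lambda_3=(Nm^2)^{-\frac{\gamma}{2\gamma+1}}.$$
Then (1.3) equals $\rho_{N,m}=N^{-1/2}+\lambda_1^{2\beta}+\lambda_2^{2\beta}+\lambda_3^{2\beta}$. Constants below depend only on $\beta,\gamma,C_0$ and $B$.

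**Theorem 3.3.** *Let $\beta>0$. The following statements hold for all sufficiently large $N$ and all $m\ge2$.*

*(a) If $\lambda=C_1\max(\lambda_1,\lambda_2,\lambda_3)$ with a suitable constant $C_1$, then for all $x>0$*
$$\sup_{\mathcal P_{\rm iid}}\mathbb P\big(|\hat d-d|>x\rho_{N,m}\big)\le C/x^2.$$
*If $\beta\ge1/4$, the same bound holds over $\mathcal P$ with an additional term $o(1)$.*

*(b) If $S_0=0$ and $C_0$ is sufficiently large, then*
$$\mathcal R_{N,m}\ge c\,\big\{N^{-1/2}+\lambda_1^{2\beta}+\lambda_2^{2\beta}+\lambda_3^{2\beta}(\log N)^{-8\beta}\big\}.$$

For $\beta\ge1/(4\gamma)$ we have $\lambda_3\le\lambda_2$, so the two bounds agree up to constants. Comparing exponents gives the number of measurements required for the parametric rate.

**Corollary 3.4.** *In the setting of Theorem 3.3(b), $\mathcal R_{N,m}=O(N^{-1/2})$ if and only if*
$$\beta\ge\frac12+\frac1{4\gamma}\qquad\text{and}\qquad m\gtrsim N^{\frac{4\gamma+1-4\gamma\beta}{8\gamma\beta}}.\tag{3.1}$$
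*For fixed $m$ there are three regimes:*

| smoothness | order of $\mathcal R_{N,m}$ |
|---|---|
| $0<\beta<\frac1{4\gamma}$ | $N^{-2\gamma\beta/(2\gamma+1)}$, up to a power of $\log N$ |
| $\frac1{4\gamma}\le\beta<1+\frac1{4\gamma}$ | $N^{-4\gamma\beta/(4\gamma\beta+4\gamma+1)}$ |
| $\beta\ge1+\frac1{4\gamma}$ | $N^{-1/2}$ |

For $\gamma=2$, the regularity of Brownian motion, two measurements suffice as soon as $\beta\ge9/8$. For $\beta=1$, the required number is of order $N^{1/16}$.

**Remark 3.5.** If $\Gamma$ were known, one could replace $D_{s-1}X_i'\otimes PX_i''$ in (2.1) by $D_{s-1}\Gamma P$. The noise of the recursion would no longer depend on the iterate. The proof of Theorem 3.3(a) would then need no condition on $\kappa$, and the term $\lambda_3^{2\beta}$ would disappear. In the first regime of the table, ignorance of $\Gamma$ therefore costs a power of $N$.

### 3.3 A pivotal test statistic

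For a threshold $\Delta>0$, consider the relevant hypotheses
$$H_0^\Delta:\ d\le\Delta\qquad\text{versus}\qquad H_1^\Delta:\ d>\Delta.$$
For $\beta>1/2$ put
$$\psi_i^0=\langle\varepsilon_i,R\Gamma^{\beta-1}X_i\rangle,\qquad \tau^2=\sum_{h\in\mathbb Z}\mathbb E\,\psi_0^0\psi_h^0.$$
Here $R\Gamma^{\beta-1}X_i$ is the $L^4$-limit of $D(\Gamma+\delta)^{-1}X_i$ as $\delta\downarrow0$. Let $\hat s^2=(B-1)^{-1}\sum_b(T_b-\hat d)^2$.

**Theorem 3.6.** *Let Assumption 3.1 hold for a law that does not depend on $N$, and let $m=m_N\ge2$. Suppose that*
$$\lambda^{2\beta}+\sqrt K\,v=o(N^{-1/2})\tag{3.2}$$
*and that $\tau^2>0$. Then $\hat d-d$ and $\hat s$ are $O_{\mathbb P}(N^{-1/2})$, and*
$$\sqrt B\,(\hat d-d)/\hat s\ \xrightarrow{d}\ t_{B-1}.$$

Let $q_{1-\alpha}$ be the $(1-\alpha)$-quantile of Student's distribution $t_{B-1}$. We reject $H_0^\Delta$ if
$$\sqrt B\,(\hat d-\Delta)/\hat s>q_{1-\alpha}.$$
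Under the conditions of Theorem 3.6, the rejection probability tends to $0$, $\alpha$ or $1$ according as $d<\Delta$, $d=\Delta$ or $d>\Delta$. The interval $\hat d\pm q_{1-\alpha/2}\,\hat s/\sqrt B$ has asymptotic coverage $1-\alpha$.

**Remark 3.7.** The choice of $\lambda$ does not require knowledge of $\beta$. Take
$$\lambda=\max\Big\{\Big(\frac{\log N}{\sqrt N}\Big)^{\frac{2\gamma}{2\gamma+1}},\ \Big(\frac{\log N}{m\sqrt N}\Big)^{\frac{2\gamma}{4\gamma+1}}\Big\}.$$
Then (3.2) holds whenever the first inequality in (3.1) is strict and the second holds with a strictly larger exponent. This includes $m=2$ for all $\beta>1+1/(4\gamma)$.

## 4 Statistical inference for prediction errors

The prediction error is a smoother functional than $d$, and the case $\beta=0$ can now be included. Define $\mathcal R^{\rm pred}_{N,m}$ as before, with $d^{\rm pred}$ in place of $d$. The rate (1.4) equals $\rho^{\rm pred}_{N,m}=N^{-1/2}+\lambda_3^{2\beta+1}$.

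**Theorem 4.1.** *Let $\beta\ge0$. The following statements hold for all sufficiently large $N$ and all $m\ge2$.*

*(a) If $\lambda=C_1\max(\lambda_3,N^{-1/2})$ with a suitable constant $C_1$, then for all $x>0$*
$$\sup_{\mathcal P}\mathbb P\big(|\hat d^{\rm pred}-d^{\rm pred}|>x\rho^{\rm pred}_{N,m}\big)\le C/x^2+o(1).$$

*(b) If $S_0=0$ and $C_0$ is sufficiently large, then*
$$\mathcal R^{\rm pred}_{N,m}\ge c\,\big\{N^{-1/2}+\lambda_2^{2\beta+1}+\lambda_3^{2\beta+1}(\log N)^{-8\beta-4}\big\}.$$

The conditions $\lambda_2^{2\beta+1}=O(N^{-1/2})$ and $\lambda_3^{2\beta+1}=O(N^{-1/2})$ are equivalent. Consequently, $\mathcal R^{\rm pred}_{N,m}=O(N^{-1/2})$ if and only if
$$m\gtrsim N^{\frac{1-4\gamma\beta}{4\gamma(2\beta+1)}}.\tag{4.1}$$
Two measurements suffice for $\beta\ge1/(4\gamma)$. Without any smoothness of the slope, the required number is of order $N^{1/(4\gamma)}$.

**Theorem 4.2.** *Let Assumption 3.1 hold for a law that does not depend on $N$, and let $m=m_N\ge2$. Suppose that $\lambda^{2\beta+1}=o(N^{-1/2})$, $\kappa\to0$ and $\ell=o(N\lambda)$, and that $\langle\varepsilon_i,DX_i\rangle$ has positive long-run variance. Then the conclusions of Theorem 3.6 hold with $T_b^{\rm pred}$ and $d^{\rm pred}$ in place of $T_b$ and $d$.*

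The choice $\lambda=\max(\lambda_3\log N,\ N^{-1/2}/\log N)$ does not involve $\beta$. It meets these requirements whenever (4.1) holds with a strictly larger exponent.

## 5 Two samples and open questions

The upper bounds extend to the comparison of two slopes, and only their difference has to be smooth.

**Corollary 5.1.** *Consider two independent samples of size $N$ with the same $\Gamma$, both satisfying Assumption 3.1(2)–(6). Suppose that $S^{(1)}-S^{(2)}=R\Gamma^\beta$, and that $S^{(1)}$, $S^{(2)}$ and $R$ have Hilbert–Schmidt norm at most $C_0$. Run (2.1) on each sample with $S_0=0$, and replace $\bar D$ by the difference of the two outputs. Then Theorem 3.3(a) holds for $d=\|S^{(1)}-S^{(2)}\|_2^2$.*

Some limits of the results should be stated. The power of $\log N$ attached to $\lambda_3$ remains open. The lower bounds use covariance operators with repeated or vanishing eigenvalues, which our classes allow. We treat centered curves, a uniform design, a known index $\gamma$, and responses that are observed as elements of $H_2$. The procedure is not designed to attain the efficient variance, and we have not studied its finite sample behavior.

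## A Proofs and technical details

In Sections A.1–A.4 we have $\ell=o(N\lambda)$, so $\eta\to0$. We take $N$ so large that $\eta\le1/2$, $\eta\|\Gamma\|\le1/2$ and $n\ell\asymp N$.

Adjoining the independent variables $t_{ij},e_{ij}$ does not increase the mixing coefficients. Monotonicity and Assumption 3.1(4) give $\phi(h)\le C_0^2/h^2$. The joint law of the batches is therefore within total variation distance $(N/\ell)\phi(\ell)=o(1)$ of the product of its marginals, and the distance is zero for independent data. **From now on we take the batches to be independent.**

Write
$$\Sigma=P\Gamma P,\qquad\Sigma_\lambda=\Sigma+\lambda I,\qquad\Psi=D\Gamma P,\qquad\|A\|_m^2=\|A\Gamma^{1/2}\|_2^2+\|A\|_2^2/m.$$
If $A=AP$, then $\|A\|_m=\|A(\Sigma+I/m)^{1/2}\|_2$. By weak exogeneity, (2.1) takes the form
$$D_s=D_{s-1}+\eta(\Psi-D_{s-1}\Sigma+\xi_s),\tag{A.1}$$
where the $\xi_s$ are martingale differences. Hence $M_s:=\mathbb ED_s=\Psi f_s(\Sigma)$ and $\bar M:=\mathbb E\bar D=\Psi f(\Sigma)$, with
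$$f_s(x)=\eta\sum_{j<s}(1-\eta x)^j,\qquad f=\frac1n\sum_{s=n+1}^{2n}f_s.$$
Put $r(x)=1-xf(x)$. For $0\le x\le1/\eta$ and $s\le2n$ we have $f_s(x)\le\min(1/x,2/\lambda)$ and $f(x)\ge(1-e^{-x/\lambda})/x$. Thus
$$f_s(x)\le\frac3{x+\lambda},\qquad f(x)\ge\frac1{x+\lambda},\qquad0\le r(x)\le(1-\eta x)^n.\tag{A.2}$$

We first prove the upper bounds, using two lemmas that are established in Sections A.2 and A.3.

### A.1 Proof of Theorems 3.3(a) and 4.1(a) and of Corollary 5.1

Assume that $\kappa\le c_0$, the constant of Lemma A.2, and put $\delta_j=\bar D^{(j)}-\bar M$. Then
$$T_1-d=(\|\bar M\|_2^2-d)+\langle\delta_1+\delta_2,\bar M\rangle+\langle\delta_1,\delta_2\rangle.\tag{A.3}$$
The first term is $O(\lambda^{2\beta})$ by Lemma A.1(i). Conditioning on $\delta_2$ and using Lemma A.2(ii) and (iii) gives $\mathbb E\langle\delta_1,\delta_2\rangle^2\le CKv^2$.

For the linear term, (A.2) and Lemma A.1(iv) yield
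$$\|\bar M\Sigma_\lambda^{-1}\|_m^2\le9\|\Psi\Sigma_\lambda^{-3/2}\|_2^2+\frac9m\|\Psi\Sigma_\lambda^{-2}\|_2^2\le C\big(1+N\lambda^{2\beta}v\log(e/\lambda)\big).\tag{A.4}$$
Since $\log(e/\lambda)\le C\sqrt K$, Lemma A.2(ii) bounds its variance by $C(N^{-1}+\lambda^{4\beta}+Kv^2)$. Altogether,
$$\mathbb E(T_1-d)^2\le C\big(N^{-1}+\lambda^{4\beta}+Kv^2\big).$$

For $\lambda\ge\max(\lambda_1,\lambda_2)$ we have $\sqrt Kv\le C\lambda^{2\beta}$. For $\lambda\ge C_1\lambda_3$ with $C_1$ large, and $N\lambda\to\infty$, we have $\kappa\le c_0$. The requirement $\ell=o(N\lambda)$ always holds for $\ell=1$. It holds for dependent data if $\beta\ge1/4$, because the exponent in $\lambda_1$ is then less than $2/3$ in absolute value. Chebyshev's inequality proves Theorem 3.3(a).

Similarly,
$$T_1^{\rm pred}-d^{\rm pred}=(\langle\bar M,\Psi\rangle-d^{\rm pred})+\langle\delta_1,\Psi\rangle+\langle\bar D^{(1)},\bar\Psi^{(2)}-\Psi\rangle.\tag{A.5}$$
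The first term is $O(\lambda^{2\beta+1})$. By Lemma A.1(ii) and Lemma A.2(i), (ii) and (iv), the other two have second moments $O(1/N)$. This proves Theorem 4.1(a).

For Corollary 5.1, apply Lemma A.2 to each sample with $\beta=0$. This is permitted because Assumption 3.1(2) enters only through (A.7) below. The map from the slope to $\bar M$ is linear and is the same for both samples. So Lemma A.1 applies to the difference of the means, and the argument for (A.3) is unchanged. $\square$

### A.2 Bounds for the mean of the recursion

Let $\Theta=D\Gamma^{1/2}=R\Gamma^{\beta+1/2}$ and $G=\Gamma^{1/2}P\Gamma^{1/2}$. The operator $L=\Gamma^{1/2}P$ satisfies $L^*L=\Sigma$, $LL^*=G$ and $\Psi=\Theta L$. Hence, for continuous $h$,
$$\Psi h(\Sigma)=\Theta h(G)\Gamma^{1/2}P,\qquad\|\Psi h(\Sigma)\|_2=\|\Theta h(G)G^{1/2}\|_2.\tag{A.6}$$

**Lemma A.1.**

*(i) $\big|\|\bar M\|_2^2-d\big|\le C\lambda^{2\beta}$ and $|\langle\bar M,\Psi\rangle-d^{\rm pred}|\le C\lambda^{2\beta+1}$.*

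*(ii) $\|\Psi\Sigma_\lambda^{-1}\|_2\le C$ and $\max_s\|M_s\|_2\le C$.*

*(iii) $\|\Theta\,1_{[0,\mu]}(G)\|_2\le C\mu^{\beta+1/2}$ for all $\mu\ge\lambda$.*

*(iv) $\|\Psi\Sigma_\lambda^{-p}\|_2^2\le C\big(1+\lambda^{2\beta+2-2p}\log(e/\lambda)\big)$ for $p\in\{3/2,2\}$.*

*Proof.* Polynomial approximation gives $\|(I-P)g\|\le C_aK^{-a}\|g\|_{H^a}$ for every $a\ge0$ (Canuto and Quarteroni, 1982). Put $V=\Gamma^{1/2}(I-P)$. Assumption 3.1(2) gives the first of the bounds
$$\|\Gamma^{\beta+1/2}(I-P)\|\le C\lambda^{\beta+1/2},\qquad\|V\|^2\le C\lambda.\tag{A.7}$$
The second follows from the first, because $\langle\Gamma g,g\rangle\le\langle\Gamma^{2\beta+1}g,g\rangle^{1/(2\beta+1)}$ for unit vectors $g$.

The operators $F=I-\eta\Gamma$ and $F_*=I-\eta G=F+\eta VV^*$ are positive contractions. Let $w_a=\|\Theta F^aV\|_2$. Since
$$\Theta F^aV=R\,\Gamma^{1/2}F^a\,\Gamma^{\beta+1/2}(I-P)\quad\text{and}\quad\|\Gamma^{1/2}F^a\|^2\le\frac1{\eta(a+1)},$$
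we obtain
$$\eta\sum_{a\le4n}w_a\le C\lambda^{\beta+1/2}\sqrt{\eta n}=C\lambda^\beta.\tag{A.8}$$
We also use the telescoping identity
$$F_*^j-F^j=\eta\sum_{a+a'=j-1}F^aVV^*F_*^{a'}.\tag{A.9}$$
For $1\le j\le4n$, it yields
$$\|\Theta F_*^j\|_2\le\|\Theta F^j\|_2+C\lambda^{\beta+1/2}\le C(\eta j)^{-\beta-1/2}.\tag{A.10}$$

If $\lambda\le\mu\le1/(2\eta)$, take $j=\lfloor1/(\eta\mu)\rfloor$. Then $(1-\eta x)^j\ge1/4$ on $[0,\mu]$, and (A.10) gives (iii). For larger $\mu$, (iii) is trivial. By (A.6) and (iii), the left side of (iv) is at most $C\sum_\mu\mu^{2\beta+2-2p}$, where $\mu=2^i\lambda$ runs from $\lambda$ up to a constant. This proves (iv).

By (A.6), (A.2) and (A.10),
$$0\le d^{\rm pred}-\langle\bar M,\Psi\rangle=\langle\Theta r(G),\Theta\rangle\le\|\Theta F_*^{\lfloor n/2\rfloor}\|_2^2\le C\lambda^{2\beta+1}.$$

It remains to treat $\|\bar M\|_2^2=\langle\Theta h(G),\Theta\rangle$, where $h(x)=xf(x)^2=f(x)(1-r(x))$. The function $r$ is an average of the powers $(1-\eta x)^s$, $n<s\le2n$. Therefore $h(x)=\eta\sum_{j<4n}h_j(1-\eta x)^j$ with $|h_j|\le1$. Expanding $F_*^{a'}$ in (A.9) by the adjoint of the same identity gives
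$$|\langle\Theta(F_*^j-F^j),\Theta\rangle|\le\eta\sum_{a+a'=j-1}w_aw_{a'}+\eta^2\|V\|^2\sum_{a+a'\le j-2}w_aw_{a'}.$$
Multiply by $\eta$ and sum over $j<4n$. By (A.7) and (A.8),
$$|\langle\Theta(h(G)-h(\Gamma)),\Theta\rangle|\le\Big(\eta\sum_{a\le4n}w_a\Big)^2\big(1+4n\eta\|V\|^2\big)\le C\lambda^{2\beta}.$$
Finally, $\langle\Theta h(\Gamma),\Theta\rangle=\|D(I-r(\Gamma))\|_2^2$. This differs from $d$ by at most $2\|R\|_2^2\sup_x x^{2\beta}e^{-x/\lambda}\le C\lambda^{2\beta}$, which proves (i).

In particular $\|\bar M\|_2\le C$, and (ii) follows from (A.2). $\square$

### A.3 Bounds for the fluctuations

**Lemma A.2.** *There is a constant $c_0>0$ such that the following bounds hold if $\kappa\le c_0$, for every deterministic $A=AP$.*

*(i) $\max_s\mathbb E\|D_s-M_s\|_m^2\le C\kappa$.*

*(ii) $\mathbb E\langle\bar D-\bar M,A\rangle^2\le CN^{-1}\|A\Sigma_\lambda^{-1}\|_m^2$.*

*(iii) $\mathbb E\|(\bar D-\bar M)\Sigma_\lambda^{-1}\|_m^2\le CNKv^2$.*

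*(iv) $\mathbb E\langle\bar\Psi-\Psi,A\rangle^2\le CN^{-1}\|A\|_m^2$.*

*Proof.* Let $\mathbb E_s$ denote expectation given the first $s-1$ batches. All traces below are taken on the range of $P$. Lemma B.1 and inequality (B.1) give, for any function $h$,
$$\mathbb E_s\langle\xi_s,A\rangle^2\le\frac C\ell\big(1+\|D_{s-1}\|_m^2\big)\|A\|_m^2,\tag{A.11}$$
$$\mathbb E_s\|\xi_sh(\Sigma)\|_m^2\le\frac C\ell\big(1+\|D_{s-1}\|_m^2\big)\operatorname{tr}\big[(\Sigma+I/m)^2h(\Sigma)^2\big].\tag{A.12}$$
The argument for (A.11), with $D_{s-1}$ replaced by $0$, gives (iv).

By (A.1), $D_s-M_s=\eta\sum_{u\le s}\xi_u(I-\eta\Sigma)^{s-u}$. We have
$$\frac\eta\ell\le\frac C{N\lambda},\qquad\eta\sum_{j<2n}(1-\eta x)^{2j}\le\frac3{x+\lambda},\qquad\frac{(x+1/m)^2}{x+\lambda}\le2x+\frac2{m^2\lambda}.$$
Since $\operatorname{tr}\Sigma\le C$, orthogonality of the $\xi_u$ and (A.12) imply
$$\mathbb E\|D_s-M_s\|_m^2\le C\kappa\max_{u<s}\big(1+\mathbb E\|D_u\|_m^2\big).$$
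By Lemma A.1(ii), $\|M_u\|_m\le C$. If $c_0$ is small, induction on $s$ shows that $\mathbb E\|D_s\|_m^2\le C$, and (i) follows.

Averaging over $s$ gives
$$\bar D-\bar M=\frac1n\sum_{s=1}^{2n}\xi_sg_s(\Sigma),\qquad g_s(x)=\eta\sum_{u=\max(s,n+1)}^{2n}(1-\eta x)^{u-s},\tag{A.13}$$
where $0\le g_s(x)\le3/(x+\lambda)$. Now (ii) follows from (A.11). Part (iii) follows from (A.12) and the inequality $(x+1/m)/(x+\lambda)^2\le Nv$. $\square$

### A.4 Proof of Theorems 3.6 and 4.2

By passing to subsequences, we may assume that $m$ is constant or that $m\to\infty$.

Under (3.2), the product of the two terms is $o(1/N)$, that is,
$$\big(\lambda^{2\beta-1}+\lambda^{2\beta-2}/m\big)\sqrt K\to0.\tag{A.14}$$
Hence $\beta>1/2$, and $\beta>1$ if $m$ is constant. Moreover $\lambda\sqrt N\to\infty$, so $\ell=o(N\lambda)$ and $\kappa\le1/(N\lambda)+Kv\to0$. Under the conditions of Theorem 4.2, a constant $m$ forces $\beta>0$.

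In (A.3), the first and last terms are $o_{\mathbb P}(N^{-1/2})$. In (A.5), the first term is $o(N^{-1/2})$. Replacing $\bar D^{(1)}$ there by $\bar M$ causes an error $O_{\mathbb P}(\sqrt{\kappa/N})$, by Lemma A.2(i) and (iv). It remains to study the linear terms. By (A.13), those involving $\bar D$ have the form
$$\frac1n\sum_{s=1}^{2n}\langle\xi_s,U_s\rangle,\tag{A.15}$$
with $U_s=\bar Mg_s(\Sigma)$ for Theorem 3.6 and $U_s=\Psi g_s(\Sigma)$ for Theorem 4.2. In both cases $\|U_s\|_m\le C$, by (A.4), (A.14) and Lemma A.1(ii).

*Step 1: limits of the deterministic operators.* Let $p\in\{1,2\}$ and $\iota\in\{0,1\}$. Suppose that $h_N$ is continuous, that $|h_N(x)|\le C(x+\lambda)^{-p}$, and that $h_N(x)\to\iota x^{-p}$ uniformly on compact subsets of $(0,\|\Gamma\|]$. We claim that, in Hilbert–Schmidt norm,
$$\Psi h_N(\Sigma)\Gamma^{1/2}\to\iota R\Gamma^{\beta+3/2-p}\ \text{ if }\beta+\tfrac32>p,\qquad\Psi h_N(\Sigma)\to\iota R\Gamma^{\beta+1-p}\ \text{ if }\beta+1>p.$$

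By (A.6), the left sides equal $\Theta h_N(G)G$ and $\Theta h_N(G)\Gamma^{1/2}P$. Insert $\chi(G)+(I-\chi(G))$ after $\Theta$, where $\chi$ is continuous with values in $[0,1]$, vanishes on $[0,\mu/2]$ and equals one on $[\mu,\infty)$. The parts containing $\chi(G)$ converge, because $\|G-\Gamma\|=\|V\|^2\to0$. By Lemma A.1(iii) and dyadic summation, the other parts are bounded by a constant times a positive power of $\mu$, uniformly in large $N$. The same bound holds for the limits. Letting $\mu\to0$ proves the claim.

*Step 2: linearization.* Let $U=R\Gamma^{\beta-1}$ for Theorem 3.6 and $U=D$ for Theorem 4.2. Put $\psi_i^0=\langle\varepsilon_i,UX_i\rangle$ and
$$\psi_i=\begin{cases}\langle Y_i-SX_i',\,UX_i''\rangle&\text{if }m\text{ is constant},\\ \psi_i^0&\text{if }m\to\infty.\end{cases}$$
This is a centered stationary sequence with finite variance, and it does not depend on $N$.

Fix $y\in(0,2)$ with $y\ne1$, and let $s=\lceil yn\rceil$ and $\iota=1\{y>1\}$. Then $f_{s-1}(x)$ and $f(x)$ tend to $1/x$, and $g_s(x)$ tends to $\iota/x$, uniformly away from zero. Step 1 and Lemma A.1(ii) give $\|M_{s-1}-D\|_m\to0$. By Lemma A.2(i), it follows that $\mathbb E\|D_{s-1}-D\|_m^2\to0$.

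If $m$ is constant, Step 1 also gives $\|U_s-\iota U\|_m\to0$. If $m\to\infty$, it gives $U_s\Gamma^{1/2}\to\iota U\Gamma^{1/2}$, while $\|U_s\|_2^2/m\to0$ by Lemma A.1(ii), (iv) and (A.14). In either case Lemma B.1 shows that, for $i\in I_s$,
$$\epsilon_s:=\mathbb E\big(\langle Y_i-(S_0+D_{s-1})X_i',\,U_sX_i''\rangle-1\{s>n\}\psi_i\big)^2\to0.$$
The $\epsilon_s$ are uniformly bounded, so $n^{-1}\sum_s\epsilon_s\to0$ by dominated convergence.

Now $\langle\xi_s,U_s\rangle$ is the conditionally centered batch mean of the inner products in the last display. By orthogonality and (B.1), $\sqrt{n\ell}$ times (A.15) equals
$$\frac1{\sqrt{n\ell}}\sum_{s=n+1}^{2n}\sum_{i\in I_s}\psi_i+o_{\mathbb P}(1).$$

*Step 3: asymptotic normality.* The batch sums are i.i.d., and their variances divided by $\ell$ converge to $\sigma^2=\sum_h\mathbb E\psi_0\psi_h$. Truncate $\psi_i$ at a fixed level and recenter. The resulting batch sums are $O(\ell)=o(\sqrt N)$, so Lindeberg's theorem applies to them. By (B.1), the variance of the discarded part tends to zero as the level grows, uniformly in $N$. The limit is therefore $\mathcal N(0,\sigma^2)$.

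Given $\{(X_i,\varepsilon_i)\}$, the differences $\psi_i-\psi_i^0$ are centered and independent. Hence $\sigma^2$ is at least the long-run variance of $\psi_i^0$, which is positive by assumption.

The same argument shows that $\sqrt{n\ell}\,\langle\bar M,\bar\Psi-\Psi\rangle$ has a centered, possibly degenerate, normal limit. Different runs are independent. So the $B$ variables $\sqrt{n\ell}\,(T_b-d)$ converge jointly to i.i.d. centered normal variables with positive variance, and likewise for $T_b^{\rm pred}$. The continuous mapping theorem completes the proof. $\square$

### A.5 Proof of Theorems 3.3(b) and 4.1(b)

Suppose that two mixtures of laws in $\mathcal P_{\rm iid}$ have total variation distance less than $1/2$, and that the target is constant on the support of each. Then the minimax risk is at least half the difference of the two values. We construct three such pairs.

In all of them $(X_i,Y_i)$ is Gaussian and $e_{ij}\sim\mathcal N(0,1)$. The response is a multiple of a fixed unit vector of $H_2$, so we treat it as a scalar and write $SX=\langle\varphi,X\rangle$. The letter $\zeta$ denotes independent standard normal variables.

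**The parametric term.** Let $X=\zeta$ be a constant function, $\varepsilon\sim\mathcal N(0,1)$, and $\varphi\equiv\theta$ with $\theta\in\{1/2,\ 1/2+N^{-1/2}/2\}$. Even if $X$ is observed, the Kullback–Leibler divergence is $1/8$. Both targets equal $\theta^2$, which gives the bound $cN^{-1/2}$.

For the other two pairs, fix a smooth function $b$ with support in $(0,1)$ and $\|b\|=1$. For an integer $K$, put $\lambda=K^{-\gamma}$ and $b_k(t)=\sqrt K\,b(Kt-k+1)$, $k=1,\dots,K$. These functions are orthonormal and live on $K$ disjoint cells. On their span, $\|g\|_{H^a}\le C_aK^a\|g\|$, by scaling for integer $a$ and by interpolation otherwise. Hence Assumption 3.1(2) holds whenever the range of $\Gamma$ lies in this span and $\|\Gamma\|\le4\lambda$.

**The terms in $\lambda_1$ and $\lambda_2$.** Take $K=\lfloor\max(\lambda_1,\lambda_2)^{-1/\gamma}\rfloor$, so that $K\le N$. For signs $\sigma_k$ and a small constant $a$, let
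$$X=\sqrt\lambda\sum_k\zeta_kb_k,\qquad Y=\alpha\sum_k\sigma_k\zeta_k+\varepsilon,\qquad\alpha^2=a^2\lambda^{2\beta+1}/K,$$
with independent $\varepsilon\sim\mathcal N(0,1-\alpha^2K)$. Then $d=a^2\lambda^{2\beta}$ and $d^{\rm pred}=a^2\lambda^{2\beta+1}$. Assumption 3.1 holds, since $\lambda K\le1$ and $\|\Gamma^{-\beta}\varphi\|=a$. We compare the mixture over uniform signs with the law $\mathbb P_0$ for $a=0$. Writing $\pi=\min(1,\lambda m)$, the choice of $K$ gives
$$N\alpha^2\sqrt K\,\pi\le Ca^2.\tag{A.16}$$

Consider one subject and condition on its time points $t$. Under all these laws $Y$ has variance one and the vector $W$ has the same covariance matrix $\Omega$. Only the cross-covariance vector $c_\sigma$ changes. After whitening, the covariance matrix of $(Y,W)$ is $I+A_\sigma$, where $A_\sigma$ has off-diagonal blocks $\Omega^{-1/2}c_\sigma$. The likelihood ratios therefore satisfy
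$$\mathbb E_0[L_\sigma L_{\sigma'}\mid t]=\det(I-A_\sigma A_{\sigma'})^{-1/2}=\frac1{1-x},$$
where
$$x=c_\sigma^\top\Omega^{-1}c_{\sigma'}=\alpha^2\sum_k\sigma_k\sigma_k'\frac{s_k}{1+s_k},\qquad s_k=\lambda\sum_{j=1}^mb_k(t_j)^2.$$

We have $|x|\le\alpha^2K\le1/2$. The $s_k$ are identically distributed with mean $\lambda m$, so $|\mathbb E_tx|\le\alpha^2\pi|Z|$ with $Z=\sum_k\sigma_k\sigma_k'$. Moving one time point changes $x$ by at most $C\alpha^2\lambda K$. By the Efron–Stein inequality and (A.16),
$$N\operatorname{Var}_tx\le CN\alpha^4K^2\min(1,m\lambda^2)\le CN\alpha^4K^2\pi^2\le Ca^4K/N\le Ca^4.$$
Since $(1-x)^{-1}\le1+x+2x^2$, we get $\mathbb E_t(1-x)^{-1}\le1+2|\mathbb E_tx|+2\operatorname{Var}_tx$. The $\chi^2$-divergence of the mixture from $\mathbb P_0$, for all $N$ subjects, thus satisfies
$$1+\chi^2\le e^{Ca^4}\,\mathbb E\exp\big(Ca^2|Z|/\sqrt K\big).$$
As $Z$ is a sum of $K$ independent signs, the right side tends to one as $a\to0$, uniformly in $K$. This gives the terms in $\lambda_1$ and $\lambda_2$.

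**The term in $\lambda_3$.** We hide one sign in a long chain of weakly observed latent factors. Let $J=\lceil\log N\rceil$, and let $K=JL$ be the smallest multiple of $J$ with
$$K^{2\gamma+1}\ge C_2Nm^2\log^4N.\tag{A.17}$$
Then $\lambda\ge c\lambda_3(\log N)^{-2}$. Arrange the cells in $J$ layers of $L$ cells, and write $b_{jk}$ for the $k$-th function of layer $j$. For signs $\sigma_{jk}$, the functions $u_j=L^{-1/2}\sum_k\sigma_{jk}b_{jk}$ are orthonormal and bounded by $C\sqrt J$. For $\omega=\pm1$ define
$$X=\sqrt\lambda\sum_{j=1}^J(\zeta_j-\zeta_{j-1})u_j,\qquad Y=a(\zeta_J+\omega\zeta_0)+\varepsilon',\qquad a^2=\lambda^{2\beta+1}J^{-4\beta-1},$$
with independent $\varepsilon'\sim\mathcal N(0,1)$.

The slope is $\varphi=a\lambda^{-1/2}\sum_jc_ju_j$, where $\sum_jc_j(\zeta_j-\zeta_{j-1})$ is the projection of $\zeta_J+\omega\zeta_0$ onto the span of the differences. For $\omega=-1$ this gives $c_j=1$. For $\omega=1$ it gives $c_j=2j/(J+1)-1$, with residual $\frac2{J+1}\sum_{j=0}^J\zeta_j$. Consequently,
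$$\begin{aligned}\omega=-1:&\qquad d=Ja^2/\lambda,&&d^{\rm pred}=2a^2,\\ \omega=+1:&\qquad d=\tfrac{J(J-1)}{3(J+1)}\,a^2/\lambda,&&d^{\rm pred}=2a^2-\tfrac{4a^2}{J+1}.\end{aligned}$$
The two values of $d$ differ by at least $\frac23\lambda^{2\beta}J^{-4\beta}$, and those of $d^{\rm pred}$ by at least $2\lambda^{2\beta+1}J^{-4\beta-2}$. These are of the orders claimed.

On the span of the $u_j$, the operator $\Gamma$ is $\lambda$ times the tridiagonal matrix with entries $-1,2,-1$. Its eigenvalues there lie in $[\lambda/J^2,4\lambda]$. Hence $\|\Gamma^{-\beta}\varphi\|^2\le(J^2/\lambda)^{2\beta}Ja^2/\lambda=1$, and Assumption 3.1 holds.

It remains to show that, for independent uniform signs $\omega$ and $\sigma_{jk}$, the mutual information between $\omega$ and the data tends to zero. Pinsker's inequality then shows that the two mixtures are asymptotically indistinguishable. We are free to reveal additional information.

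Write $\zeta_{ij}$ for the factors of subject $i$. We reveal all $|\zeta_{ij}|$ and condition on them and on the time points. A measurement of subject $i$ at a point $t$ in cell $(j,k)$ is the sum of
$$\sqrt{\lambda/L}\;b_{jk}(t)\,\sigma_{jk}\zeta_{ij}+e^+\qquad\text{and}\qquad-\sqrt{\lambda/L}\;b_{jk}(t)\,\sigma_{jk}\zeta_{i,j-1}+e^-,$$
with independent $e^\pm\sim\mathcal N(0,1/2)$. We reveal both summands. In the same way we split $Y_i$ into noisy observations of $a\zeta_{iJ}$ and of $a\omega\zeta_{i0}$.

Now form a multigraph with one vertex for each factor $(i,j)$, one for each cell, and two further vertices $o$ and $o'$. Attach independent uniform signs $x_w$ to all vertices $w$. Let the signs of the factors, the $\sigma_{jk}$ and $\omega$ be the products of $x_o$ with the signs of the factor vertices, the cell vertices and $o'$, respectively. Each revealed summand is then a Gaussian observation of a product $x_wx_{w'}$, and it defines an edge:

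- a measurement of subject $i$ in a cell of layer $j$ joins that cell to $(i,j)$ and to $(i,j-1)$;
- the response $Y_i$ joins $o$ to $(i,J)$, and $o'$ to $(i,0)$.

This is the setting of Lemma B.2, with $\omega=x_ox_{o'}$.

With probability tending to one, $\max\zeta_{ij}^2\le4\log N$ and every cell contains at most $2Nm/K$ time points. The second statement follows from Chernoff's bound, since $Nm/K\ge(Nm)^{1/4}$ for large $N$. On this event, every edge at a cell is open with probability at most $p=C\lambda\log^2N$. A cell has at most $4Nm/K$ edges, and a factor has at most $m$ edges to cells.

A self-avoiding path from $o$ to $o'$ starts at one of $N$ factors and alternates between factors and cells. It visits at least one cell in each of the $J$ layers. Hence
$$\mathbb P(o\text{ and }o'\text{ are connected})\le N\sum_{q\ge J}\Big(\frac{4Nm^2p^2}K\Big)^q\le2Ne^{-2J}\le\frac2N,$$
provided that $C_2$ in (A.17) is large enough. The exceptional event contributes at most $\log2$ times its probability to the mutual information. By Lemma B.2, the mutual information tends to zero. $\square$

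## B Miscellaneous

### B.1 Moment inequalities

Let $Z_i$ be a centered Hilbert space valued function of $(X_i,\varepsilon_i)$ and the sampling variables of subject $i$. The covariance inequality for $\phi$-mixing sequences (see Bradley, 2005), applied coordinatewise, gives $|\mathbb E\langle Z_0,Z_h\rangle|\le2\sqrt{\phi(h)}\,\mathbb E\|Z_0\|^2$. Therefore
$$\mathbb E\Big\|\sum_{i=1}^\ell Z_i\Big\|^2\le C\ell\,\mathbb E\|Z_1\|^2.\tag{B.1}$$

**Lemma B.1.** *Let $A$ and $A'$ be Hilbert–Schmidt operators on $H_1$, and $\tilde X\in\{X',X''\}$. Then*
$$\big\|\,\|AX\|^2\big\|_{L^2(\mathbb P)}\le C\|A\Gamma^{1/2}\|_2^2,\qquad\big\|\mathbb E\big[\|A\tilde X-AX\|^2\mid X,\varepsilon\big]\big\|_{L^2(\mathbb P)}\le C\|A\|_2^2/m.$$
*Consequently,*
$$\mathbb E\|AX'\|^2\|A'X''\|^2\le C\|A\|_m^2\|A'\|_m^2,\qquad\mathbb E\|Y\|^2\|A'X''\|^2\le C\|A'\|_m^2.$$
*If $AX'$ is replaced by $AX$ or by $AX'-AX$, the factor $\|A\|_m^2$ may be replaced by $\|A\Gamma^{1/2}\|_2^2$ or by $\|A\|_2^2/m$, respectively. The same applies to $A'X''$.*

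*Proof.* For the first bound, expand $\|AX\|^2$ in an orthonormal basis and use Minkowski's inequality and Assumption 3.1(3). The conditional expectation in the second bound is at most
$$\frac1{m'}\int\big(X(t)^2+C_0\big)\|a(t)\|^2\,dt,$$
so Minkowski's inequality applies again. The remaining bounds follow from the conditional independence of $X'$ and $X''$, the Cauchy–Schwarz inequality and $\mathbb E\|Y\|^4\le C$. $\square$

### B.2 Information percolation

The following lemma is a version of results of Polyanskiy and Wu (2020) and Abbe and Boix-Adserà (2020). We include the short argument of the former paper.

**Lemma B.2.** *Attach independent uniform signs $x_w$ to the vertices of a finite multigraph. For each edge $e=ww'$ observe $y_e=\mu_ex_wx_{w'}+z_e$, with independent standard normal $z_e$. Declare the edges open independently, with probabilities $p_e=\min(1,2\mu_e^2)$. Then, for distinct vertices $o$ and $o'$,*
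$$I(x_ox_{o'};\,y)\le\log2\cdot\mathbb P(o\text{ and }o'\text{ are joined by an open path}).$$

*Proof.* We use the following inequality of Ahlswede and Gács (1976). If $\omega\to\xi\to\xi'$ is a Markov chain whose last step is a binary symmetric channel with crossover probability $\delta$, then $I(\omega;\xi')\le(1-2\delta)^2I(\omega;\xi)$.

The modulus $|y_e|$ is independent of all signs and of the other observations $y_{-e}$. Given $|y_e|$, the sign of $y_e$ is the output of a binary symmetric channel with input $x_wx_{w'}$ and $|1-2\delta|=\tanh|\mu_ey_e|$. Since $\mathbb E\tanh^2(\mu_ey_e)\le p_e$, we obtain for $\omega=x_ox_{o'}$
$$I(\omega;y_e\mid y_{-e})\le p_e\,I(\omega;x_wx_{w'}\mid y_{-e}).$$
The right side is the conditional information in an observation that reveals $x_wx_{w'}$ if $e$ is open and reveals nothing otherwise. Replacing the edges by such observations one at a time therefore never decreases the information. After all replacements, $\omega$ is independent of the revealed products unless an open path joins $o$ and $o'$. $\square$
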